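\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\we}{\wedge}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Goussarov-Habiro theory in arbitrary $3$-manifolds]{Goussarov-Habiro theory for links and string links in arbitrary $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan characterized $Y_2$-equivalence for string links in homology balls with zero linking matrix. We remove these hypotheses and classify all compact oriented $3$-manifolds, with any boundary, up to $Y_2$-equivalence. Once homology and spin structures are marked, the classification is given by finite type invariants of degree $1$. For links in homology spheres with arbitrary linking numbers no marking is needed, and we list a complete set of classical invariants. We also show that the marking cannot be dropped in general, and that in every degree $k\ge 2$ the analogous statement fails for string links as soon as the ambient manifold is not a homology ball.
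\end{abstract}
\maketitle

\section{Motivations}

The theory of M. Goussarov and K. Habiro \cite{G,GGP,Hr} offers two ways of comparing $3$-manifolds with links: by $Y_{k+1}$-equivalence, and by finite type invariants of degree $k$. J.-B. Meilhan showed that the two agree when $k=1$, for framed string links in homology balls whose framings and linking numbers vanish. He also showed that the Milnor, Sato-Levine, Arf and Rochlin invariants then give a complete classification, and deduced a classification of algebraically split links in homology spheres \cite{Me}. The same paper records the conjecture that, for string links in homology balls, the two comparisons agree for all $k$.

The relation $Y_2$ has also been characterized for homology cylinders, by G. Massuyeau and Meilhan \cite{MM1}, and for closed manifolds, by Massuyeau \cite{Ma2}. Later work has mostly raised the degree while keeping to homology cylinders. There the conjecture holds for $k=2$ \cite{Ma3,MM2} and for $k=3,4$ \cite{NSS1,NSS2}; see \cite{FMS} for recent progress. For closed manifolds, on the other hand, degree $1$ invariants do not determine the $Y_2$-class \cite[\S 3.1]{Ma3}.

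Here we extend Meilhan's theorem to framed links, string links and tangles in any $3$-manifold, with any linking numbers. By passing to exteriors, this amounts to treating $3$-manifolds with arbitrary boundary. We obtain the following results.
\begin{itemize}
\item For marked manifolds, $Y_2$-equivalence is always detected by degree $1$ invariants, namely a fundamental class and a Rochlin function. The $Y_2$-classes in a $Y_1$-class are parametrized by an explicit Abelian group (Theorem \ref{main}).
\item Two unmarked manifolds are $Y_2$-equivalent if and only if they cobound a spin $4$-manifold of signature zero whose first homology is that of each end (Theorem \ref{four}).
\item Links in homology spheres are classified up to $Y_2$-equivalence by the linking matrix, the triple linking numbers modulo an explicit subgroup, Rochlin's invariant, and the Arf invariants of certain sublinks (Theorem \ref{links}). These sublinks may have arbitrarily many components.
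\item On the $Y_1$-class of the trivial $n$-string link in a manifold $M$, with $n\ge2$, the degree $1$ statement holds without markings exactly when $|H_1(M)|\le 2$. If $H_1(M)\ne0$, the degree $k$ statement fails for every $k\ge2$, even with markings (Theorem \ref{sharp}).
\end{itemize}
So $k=1$ is the only positive degree in which a theorem of this generality exists. We do not settle the conjecture for homology balls in higher degrees.

Our method is that of \cite{Ma2,MM1,Me}: an upper bound by diagrams is matched with a lower bound by invariants. The relations that we attach to the boundary components generalize those found in \cite{MM1} for a thickened closed surface. The use of bordism follows T. Cochran, A. Gerges and K. Orr \cite{CGO}, who treated a coarser relation by oriented bordism. Oriented bordism of link exteriors was studied in \cite{DNOP}, and spin bordism was applied to the Torelli group in \cite{He}.

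In \S\ref{pre} we collect what is needed about claspers, markings and diagrams. The general classification is stated and proved in \S\ref{gen}. Links in homology spheres are the subject of \S\ref{lk}, and \S\ref{lim} contains the sharpness results.

\section{Preliminaries}\label{pre}

All $3$-manifolds are smooth, compact, connected and oriented, and homology is integral. The manifolds to be classified have their boundary identified with a fixed closed surface $\Sigma$, with components $\Sigma_1,\dots,\Sigma_b$. Diffeomorphisms respect this identification. We take $b\ge1$, since a closed manifold may be punctured. A framed link, string link or tangle is identified with its exterior, whose boundary is parametrized by means of the framing.

\subsection{Claspers}
We use the terminology of \cite[\S 2]{Me}. Surgery along $Y$-graphs generates the $Y_1$-equivalence, and surgery along $H$-graphs generates the $Y_2$-equivalence. A \emph{$Y$-link} is a finite disjoint union of $Y$-graphs. A map $f$ from a $Y_1$-class to an Abelian group is an \emph{invariant of degree $k$} if
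$$\sum_{G'\subseteq G}(-1)^{|G'|}f(X_{G'})=0$$
for each manifold $X$ of the class and each $Y$-link $G\subset X$ with $k+1$ components. By telescoping, the same identity holds for $k+1$ disjoint $Y$-links.

A \emph{substitute} for a handlebody $N$ is a manifold $N'$ with the same boundary, such that $H_1(\partial N)\to H_1(N')$ is onto and has the same kernel as $H_1(\partial N)\to H_1(N)$. The following facts are standard.

\begin{prop}\label{std}
\begin{enumerate}
\item Any $Y_1$-equivalence is realized by surgery along one $Y$-link \cite{GGP,Hr}.
\item Suppose that a leaf of a $Y$-graph bounds a disc which induces its framing and whose interior misses the graph. Then the surgery is undone by a diffeomorphism supported in a regular neighbourhood of the graph and the disc \cite{GGP,Hr}.
\item Surgery along an $H$-graph is surgery along two $Y$-graphs, each of which, taken alone, is as in (2). It is also surgery on two framed knots which are null-homologous in a regular neighbourhood of the graph, with linking matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ \cite[p.~254]{Le}, \cite[\S 3.2.3]{Me}.
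\item The substitutes for a handlebody $N$ are exactly the manifolds that are $Y_1$-equivalent to $N$ \cite{Hb}, \cite[\S 3.2]{Ma3}.
\item A $Y_k$-move induces an isomorphism on $\pi_1/\Gamma_{k+1}\pi_1$ which preserves the conjugacy classes of boundary curves \cite{Ma4}. Here $\Gamma_*$ is the lower central series.
\end{enumerate}
\end{prop}

\subsection{Markings}
As in \cite{Ma2,MM1}, let $P(X)$ be the first homology group of the bundle of oriented frames of $X$. There is a split exact sequence
$$0\longrightarrow \Z_2\longrightarrow P(X)\longrightarrow H_1(X)\longrightarrow 0 .$$
We write $s$ for the generator of $\Z_2$, and $\ov z$ for the image of $z$ in $H_1(X)$. The spin structures of $X$ are the homomorphisms $\sigma:P(X)\to\Z_2$ with $\sigma(s)=1$.

A framed oriented knot $K$ gives a loop of frames, and we denote by $t(K)$ the class of this loop plus $s$. Every element of $P(X)$ has this form. If $K$ bounds an oriented surface inducing its framing, then $t(K)=0$. Curves on a surface are always framed by that surface. Reversing the last vector of each frame identifies $P(-X)$ with $P(X)$, and preserves the classes $t(K)$.

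\begin{lem}\label{transport}
Let $X'$ be obtained from $X$ by replacing a handlebody $N\subset\operatorname{int}X$ by a substitute $N'$. Then the maps from $P(X\setminus N)$ to $P(X)$ and to $P(X')$ are onto, and they have the same kernel.
\end{lem}
\begin{proof}
Write $P(\partial N)$ for the group of a collar of $\partial N$. It maps onto $P(N)$ and onto $P(N')$. Both kernels project isomorphically onto the subgroup of $H_1(\partial N)$ spanned by a system of meridians $c_i$ of $N$. Each $c_i$ bounds an oriented surface in $N$ and in $N'$, so both kernels are generated by the $t(c_i)$. Now apply the Mayer-Vietoris sequence.
\end{proof}

Fix a manifold $X_0$, and put $P=P(X_0)$ and $H=H_1(X_0)$.

\begin{defn}
A \emph{marking} of $X$ is an isomorphism $P(X)\to P$ which preserves $s$ and the class $t(c)$ of every simple closed curve $c\subset\Sigma$.
\end{defn}

Lemma \ref{transport} carries markings through clasper surgeries. So $Y_k$-equivalence and invariants of degree $k$ make sense for marked manifolds, taken up to diffeomorphisms preserving the markings. The lemma also shows that an equivalence supported in a handlebody preserves markings. We denote by $\M$ the marked $Y_1$-class of $(X_0,\mathrm{id})$.

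\begin{rem}\label{unique}
If $H_1(\Sigma)\to H$ is onto, a manifold has at most one marking, and markings may be ignored. This is so for links in homology spheres, for tangles in homology balls, and for homology cylinders.
\end{rem}

\subsection{Diagrams}
The Abelian group $\A(P)$ is generated by symbols $\Y[z_1;z_2;z_3]$ with $z_i\in P$. They are trilinear, invariant under cyclic permutations, and subject to the relation
$$\Y[z;z;w]=\Y[s;z;w].$$
It follows that they are antisymmetric. A $Y$-graph with leaves $K_1,K_2,K_3$ defines the element $\Y[t(K_1);t(K_2);t(K_3)]$, where the leaves are oriented and cyclically ordered by either orientation of the underlying surface. For a $Y$-link $G$ in a marked manifold, $\Y(G)\in\A(P)$ is the sum of these elements. Every element of $\A(P)$ arises in this way.

Let $\mathcal S$ be the set of spin structures of $X_0$. To $y=\Y[z_1;z_2;z_3]$ we attach
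$$\ov y=\ov z_1\we\ov z_2\we\ov z_3\in\Lambda^3H,\qquad f_y:\mathcal S\to\Z_2,\quad f_y(\sigma)=\sigma(z_1)\sigma(z_2)\sigma(z_3),$$
and we extend both linearly. The Pontryagin product embeds $\Lambda^3H$ in the group homology $H_3(H)$ \cite[V.6.4]{Br}. The next lemma is essentially in \cite{Ma2}.

\begin{lem}\label{iota}
The homomorphism
$$\iota:\A(P)\longrightarrow H_3(H)\oplus\operatorname{Map}(\mathcal S,\Z_{16}),\qquad \iota(y)=(\ov y,8f_y),$$
is injective. If $\ov y=0$, then $f_y$ is a polynomial of degree at most $2$.
\end{lem}
\begin{proof}
Write $P$ as the direct sum of $\langle s\rangle$ and of cyclic groups $\langle e_i\rangle\cong\Z/n_i\Z$, with $n_i\ge0$. Then $\A(P)$ is generated by
$$\Y[e_i;e_j;e_k]\ \ (i<j<k),\quad \Y[s;e_i;e_j]\ \ (i<j),\quad \Y[s;s;e_i],\quad \Y[s;s;s].$$
The first of these is killed by $\gcd(n_i,n_j,n_k)$, so the generators of the first kind span a subgroup mapping isomorphically onto $\Lambda^3H$. The others are killed by $2$, and they vanish if they involve an odd $n_i$. For those which remain, the functions $f_y$ are distinct square-free monomials, of degree at most $2$, in the independent variables $\sigma(e_i)$ with $n_i$ even.
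\end{proof}

The exterior of the trivial $n$-string link is a handlebody of genus $n$. We use the following part of Meilhan's results.

\begin{thm}[{\cite[\S 3.3]{Me}}]\label{meilhan}
Let $N$ be a handlebody. There is a surjection $\varphi_1$ from $\A(P(N))$ to the set of $Y_2$-classes of substitutes for $N$, such that each $\varphi_1(y)$ is represented by some $N_G$ with $\Y(G)=y$. In terms of string links, Milnor's triple linking numbers
$$\mu_3=\sum_{i<j<k}\mu_{ijk}\,\ov e_i\we\ov e_j\we\ov e_k,$$
where the $\ov e_i$ are the meridians, satisfy $\mu_3(\varphi_1(y))=\ov y$, up to a sign fixed by conventions.
\end{thm}

\section{Goussarov-Habiro theory for manifolds with boundary}\label{gen}

\subsection{Statement of the classification}
Choose simple closed curves $a_{j,i},b_{j,i}$ forming a symplectic basis of $H_1(\Sigma_j)$. For $z\in P$, set
$$\Omega_j(z)=\sum_i\Y[z;t(a_{j,i});t(b_{j,i})].$$
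Let $\Omega\subset\A(P)$ be the subgroup generated by all the $\Omega_j(z)$.

\begin{thm}\label{main}
Let $X_0$ be any $3$-manifold. For $X,X'\in\M$, these three conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ and $X'$ are $Y_2$-equivalent as marked manifolds;
\item[(b)] all degree $1$ invariants on $\M$ agree on $X$ and $X'$;
\item[(c)] for suitable retractions, $X$ and $X'$ have the same fundamental class and the same Rochlin function.
\end{enumerate}
Moreover, $(X_0)_G\mapsto\Y(G)$ defines a bijection $\M/Y_2\to\A(P)/\Omega$. If $\Sigma$ is connected, then $\Omega=0$.
\end{thm}

The terms in (c) are defined in \S\ref{inv}. The second form of the classification uses no marking, and does not assume $Y_1$-equivalence.

\begin{thm}\label{four}
Two $3$-manifolds $X$ and $X'$ with boundary $\Sigma$ are $Y_2$-equivalent if and only if $X'\cup_\Sigma(-X)$ bounds a compact connected smooth spin $4$-manifold $W$, of signature zero, such that $H_1(X)\to H_1(W)$ and $H_1(X')\to H_1(W)$ are isomorphisms.
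\end{thm}

In particular, smooth homology cobordism relative to the boundary implies $Y_2$-equivalence.

\subsection{The fundamental class and the Rochlin function}\label{inv}
For $X\in\M$, consider the closed manifold $\hat X=X\cup_\Sigma(-X_0)$. A \emph{retraction} is a homomorphism $r:P(\hat X)\to P$ which induces the marking on $P(X)$ and the identity on $P(-X_0)$.

These two maps agree on the classes coming from $\Sigma$. By the Mayer-Vietoris sequence, they define a homomorphism on a subgroup of $P(\hat X)$ whose quotient is the free Abelian group $\tilde H_0(\Sigma)$. So retractions exist, and they are obtained from one another by changes of the form
\begin{equation}\label{change}
r'(x)=r(x)+(\ov x\cdot\Sigma_j)\,z,\qquad z\in P.
\end{equation}

A retraction induces a homomorphism $H_1(\hat X)\to H$, hence a map $g:\hat X\to K(H,1)$. The \emph{fundamental class} of $(X,r)$ is $g_*[\hat X]\in H_3(H)$. Its \emph{Rochlin function} sends $\sigma\in\mathcal S$ to $R(\hat X,\sigma\circ r)\in\Z_{16}$, the signature modulo $16$ of a spin $4$-manifold bounded by $(\hat X,\sigma\circ r)$. We denote the pair by
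$$I(X,r)\in H_3(H)\oplus\operatorname{Map}(\mathcal S,\Z_{16}).$$

We need two known formulas for a closed spin $3$-manifold $(Z,\sigma)$. Let $G\subset Z$ be a $Y$-graph with leaves $K_i$, and let $\sigma_G$ be the spin structure of $Z_G$ which agrees with $\sigma$ away from $G$. Then, by \cite{Ma1,Ma2},
\begin{equation}\label{rochY}
R(Z_G,\sigma_G)-R(Z,\sigma)=8\,\sigma(t(K_1))\,\sigma(t(K_2))\,\sigma(t(K_3)).
\end{equation}
Let $F\subset Z$ be a closed oriented surface with symplectic basis $a_i,b_i$, and let $\sigma'$ differ from $\sigma$ by the class dual to $F$. Then $R$ changes by $8$ times the Arf invariant of $\sigma|_F$ \cite{Tu}, \cite[\S 4]{KT}; that is,
\begin{equation}\label{rochF}
R(Z,\sigma')-R(Z,\sigma)=8\sum_i\sigma(t(a_i))\,\sigma(t(b_i)).
\end{equation}

\begin{lem}\label{var}
\begin{enumerate}
\item Let $G\subset X$ be a $Y$-link, and let $r_G$ be the retraction for $X_G$ obtained from $r$ by Lemma \ref{transport}. Then $I(X_G,r_G)=I(X,r)+\iota(\Y(G))$.
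\item If $r'$ is given by \eqref{change}, then $I(X,r')=I(X,r)\pm\iota(\Omega_j(z))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It is enough to treat one $Y$-graph, with regular neighbourhood $N$. The two maps to $K(H,1)$ can be chosen equal outside $N$. The fundamental classes then differ by the image of the fundamental class of $N_G\cup(-N)$. This manifold is the $3$-torus, and the three leaves form a basis of its first homology. So the difference is the Pontryagin product of the leaves, up to a universal sign, which we absorb into the embedding $\Lambda^3H\subset H_3(H)$. The Rochlin function is handled by \eqref{rochY}.

(2) Realize $K(H,1)$ as a topological Abelian group. The map for $r'$ is the product of $g$ with a map which is trivial outside a collar of $\Sigma_j$, and which runs along a loop representing $\pm\ov z$ as one crosses the collar. So the fundamental class changes by the class of $S^1\times\Sigma_j$, which is
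$$\pm\ov z\we g_*[\Sigma_j]=\pm\sum_i\ov z\we[a_{j,i}]\we[b_{j,i}].$$
The spin structure $\sigma\circ r$ changes by $\sigma(z)$ times the class dual to $\Sigma_j$. Now use \eqref{rochF}.
\end{proof}

Since $\hat X_0$ bounds $X_0\times[0,1]$, we have $I(X_0,r_0)=0$ for the retraction $r_0$ given by folding. By Lemma \ref{var}, every $I(X,r)$ with $X\in\M$ lies in the image of $\iota$, and it runs through a full coset of $\iota(\Omega)$ as $r$ varies. So we get an invariant
$$\theta:\M\longrightarrow\A(P)/\Omega,\qquad \theta(X)=\iota^{-1}I(X,r),$$
and condition (c) means exactly that $\theta(X)=\theta(X')$. Furthermore,
\begin{equation}\label{theta}
\theta(X_0)=0,\qquad\theta(X_G)=\theta(X)+\Y(G).
\end{equation}
Hence $\theta$ has degree $1$. By Proposition \ref{std}(2) and (3), every degree $1$ invariant is unchanged by $Y_2$-moves.

If $\Sigma$ is connected it separates $\hat X$, so that $r'=r$ in \eqref{change}. Lemmas \ref{var}(2) and \ref{iota} then give $\Omega=0$.

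\begin{rem}
An element of $\Lambda^3H$ is determined by its pairings with triples of homomorphisms $H\to\Z_m$. So on $\M$ the fundamental class amounts to the triple cup products, in $\hat X$, of the mod $m$ classes pulled back by $g$, for all $m$.
\end{rem}

\subsection{Degree $1$ invariants: proof of Theorem \ref{main}}

\subsubsection{The surgery map}
\begin{lem}\label{upper}
The marked $Y_2$-class of $(X_0)_G$ depends only on $\Y(G)\in\A(P)$.
\end{lem}
\begin{proof}
For a handlebody, \eqref{theta} shows that $\theta\circ\varphi_1$ is the identity. Since $\varphi_1$ is onto, $\theta$ is injective on $Y_2$-classes, and the lemma holds in this case.

In general, $X_0$ is built from a handlebody $N$ by attaching $2$-handles along curves $c_i\subset\partial N$, then $3$-handles and a collar. The map $P(N)\to P$ is onto, and its kernel is generated by the $t(c_i)$. Therefore the kernel of $\A(P(N))\to\A(P)$ is generated by the elements $\Y[t(c_i);z;w]$.

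Let $\Y(G)=\Y(G')$ in $\A(P)$, and isotope $G$ and $G'$ into $N$. There is a $Y$-link $G''\subset N\setminus G$, each component of which has a leaf parallel to some $c_i$, such that
$$\Y(G\cup G'')=\Y(G')\quad\text{in }\A(P(N)).$$
Put these leaves close to $\partial N$, and the rest of $G\cup G''$ deeper inside. They then bound disjoint discs in $X_0$, parallel to the cores of the $2$-handles, whose interiors miss $G\cup G''$. By Proposition \ref{std}(2), $(X_0)_{G\cup G''}\cong(X_0)_G$. By the handlebody case, $N_{G\cup G''}$ is $Y_2$-equivalent to $N_{G'}$. These equivalences are supported in handlebodies, so they preserve the markings.
\end{proof}

We thus have a surjection $\varphi:\A(P)\to\M/Y_2$ which sends $\Y(G)$ to the class of $(X_0)_G$. A $Y$-link $G'$ in $(X_0)_G$ can be pushed off the reglued handlebodies. Consequently, if $X$ represents $\varphi(y)$, then $X_{G'}$ represents $\varphi(y+\Y(G'))$.

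\subsubsection{The boundary relations}
\begin{lem}\label{twist}
For $X\in\M$, $z\in P$ and $1\le j\le b$, there is a $Y$-link $G\subset X$ such that $\Y(G)=\pm\Omega_j(z)$ and $X_G\cong X$ as marked manifolds.
\end{lem}
\begin{proof}
Choose an annulus $A\subset\operatorname{int}X$ whose core $K$ satisfies $t(K)+s=z$. Let $X^*$ be the result of surgery on the two components of $\partial A$, with coefficients $+1$ and $-1$ relative to the framing given by $A$. We describe $X^*$ in two ways.

First, join $A$ by a tube to a parallel copy of $\Sigma_j$. This gives a connected oriented surface $F$ with $\partial F=\partial A$. A thin neighbourhood $N$ of $F$ is a handlebody. The surgery reglues $N$ by opposite Dehn twists along two homologous curves of $\partial N$, and so it replaces $N$ by a substitute. By Proposition \ref{std}, $X^*=X_G$ for a $Y$-link $G\subset N$.

Second, twisting along $A$ gives a diffeomorphism $\phi:X^*\to X$, which we extend by the identity over $-X_0$. Away from $\partial A$, it is supported in a product $A\times[0,1]$, where it rotates $A\times\{v\}$ along $K$ through the angle $2\pi v$. Each time a loop of frames crosses $A$, it therefore picks up the loop of frames along $K$, whose class is $z$. A loop in $\hat X\setminus N$ misses $F$, so its intersection numbers with $A$ and with $\Sigma_j$ agree up to a fixed sign. The loops of frames in $\hat X\setminus N$ generate $P(\hat X^*)$, by Lemma \ref{transport}. Hence, for any retraction $r$ of $X$,
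$$r\phi_*(x)=r_G(x)\pm(\ov x\cdot\Sigma_j)\,z\qquad\text{for all }x\in P(\hat X^*).$$
The last term vanishes on $P(X^*)$, so $\phi$ preserves the markings. By Lemma \ref{var},
$$I(X,r)=I(X^*,r\phi_*)=I(X,r)+\iota(\Y(G))\pm\iota(\Omega_j(z)).$$
Since $\iota$ is injective, the lemma follows.
\end{proof}

\subsubsection{End of the proof}
By Lemma \ref{twist}, $\varphi$ factors through a surjection $\A(P)/\Omega\to\M/Y_2$. By \eqref{theta}, $\theta$ is a left inverse of it. So both maps are bijections, and (c) implies (a). We saw in \S\ref{inv} that (a) implies (b). Finally (b) implies (c), because $\theta$ has degree $1$. \qed

\subsection{Spin bordism: proof of Theorem \ref{four}}
Consider the trace of the surgery on the two knots of Proposition \ref{std}(3). The knots are null-homologous and $0$-framed, so the trace is spin. Their linking matrix is unimodular of signature zero, so the trace has the other required properties. These properties survive reversing a cobordism. They also survive stacking: spin structures of the ends extend uniquely, and Wall's correction to the additivity of the signature \cite{Wa} vanishes because the three kernels in $H_1(\Sigma;\mathbf Q)$ coincide. This proves necessity.

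Conversely, let $W$ be given, and view it as a cobordism from $X$ to $X'$ relative to $\Sigma$. We simplify it as in \cite{CGO}, by surgeries on interior circles. The framings are chosen so that $W$ stays spin, and the signature does not change. We first kill the commutator subgroup of $\pi_1(W)$, so that $\pi_1(X)$ and $\pi_1(X')$ map onto $\pi_1(W)$. Take a handle decomposition with no handle of index $0$ or $4$. The core of each $1$-handle can be closed up in $X\times[0,1]$ to a circle which is null-homotopic in $W$. Surgery on this circle trades the $1$-handle for a $2$-handle, without changing $\pi_1(W)$. The $3$-handles are traded in the same way from the other end.

Now $W$ is the trace of a surgery on a framed link $L\subset X$. Since $H_1(X)\to H_1(W)$ is injective, each component of $L$ is null-homologous. The kernel of $H_1(X')\to H_1(W)$ is then the cokernel of the linking matrix, so this matrix is unimodular.

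Take $X_0=X$, and isotope $L$ into the handlebody $N$ from the proof of Lemma \ref{upper}. The class of each component in $H_1(N)$ is a combination of the $c_i$. Sliding $L$ across the cores of the $2$-handles, which is an isotopy in $X$, we make all these classes zero. As the linking matrix is unimodular, $N_L$ is a substitute for $N$. Thus $X'$ belongs to $\M$, with the marking given by Lemma \ref{transport}.

Let $P(W)$ be the first homology group of the oriented frame bundle of $W$. Since $W$ is spin, $P\to P(W)$ is an isomorphism. Since $W$ is a product over $X\setminus N$, the composite $r:P(\partial W)\to P(W)\cong P$ is a retraction for $X'$. The associated map to $K(H,1)$ extends over $W$, and so do all the spin structures $\sigma\circ r$. As $\sign W=0$, we get $I(X',r)=0$. By Theorem \ref{main}, $X'$ is $Y_2$-equivalent to $X$. \qed

\section{Links in homology spheres}\label{lk}

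\subsection{Classical invariants}
Let $L=L_1\cup\dots\cup L_n$ be a framed oriented link in a homology sphere $M$, with linking matrix $\lambda=(\lambda_{jk})$. The homology $H$ of its exterior is free on the meridians $\ov e_1,\dots,\ov e_n$. Let $\ov\Omega\subset\Lambda^3H$ be generated by the elements
$$\sum_{k}\lambda_{jk}\,\ov e_i\we\ov e_j\we\ov e_k,\qquad 1\le i,j\le n .$$
Write $(M,L)$ as the closure of a string link in a homology ball, and let $\ov\mu_3(L)\in\Lambda^3H/\ov\Omega$ be the class of its invariant $\mu_3$. We check below that the choice of string link is irrelevant. For links in $S^3$, the group $\Lambda^3H/\ov\Omega$ is the total Milnor quotient of \cite{DNOP}.

Let $\mathcal G$ be the graph on $\{1,\dots,n\}$ in which distinct $j$ and $k$ are joined when $\lambda_{jk}$ is odd. A set $S$ of vertices is \emph{proper} if each element of $S$ has an even number of neighbours in $S$. This is the usual condition for the sublink $L_S$ to have an Arf invariant. We call $S$ \emph{elementary} if it is a single vertex, a pair of non-adjacent vertices, or the vertex set of a cycle without chords. Elementary sets are proper.

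\begin{thm}\label{links}
For framed oriented links $L\subset M$ and $L'\subset M'$ in homology spheres with the same linking matrix, these three conditions are equivalent:
\begin{enumerate}
\item[(a)] $(M,L)$ and $(M',L')$ are $Y_2$-equivalent;
\item[(b)] all degree $1$ invariants agree on $(M,L)$ and $(M',L')$;
\item[(c)] $\ov\mu_3(L)=\ov\mu_3(L')$, the Rochlin invariants $\mu(M),\mu(M')\in\Z_2$ are equal, and $\Arf(L_S)=\Arf(L'_S)$ for every elementary set $S$.
\end{enumerate}
\end{thm}

Equality of the linking matrices is necessary, since $Y_1$-moves preserve them. When $\lambda_{jk}=0$, the Sato-Levine invariant of $L_j\cup L_k$ is congruent modulo $2$ to $\Arf(L_j\cup L_k)+\Arf(L_j)+\Arf(L_k)$ \cite{Mu}. So for $\lambda=0$ we recover the classification in \cite[\S 5.2]{Me}. Compare also the clasp-pass classification of links in $S^3$ which are algebraically split or have at most three components \cite{TY}.

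\subsection{Proof of Theorem \ref{links}}
Let $X_0$ be the exterior of $L$. By Remark \ref{unique} we may ignore markings.

\subsubsection{The boundary relations}
Let $m_j$ and $\ell_j$ be the meridian and the framing curve of $L_j$, and put $e_j=t(m_j)$. Then $P=\bigoplus_j\Z e_j\oplus\langle s\rangle$. We identify a spin structure $\sigma$ with the set $S$ of those $j$ for which $x_j:=\sigma(e_j)$ is $1$. The empty set is the spin structure that extends over $M$, and its value on $t(\ell_j)$ is $\lambda_{jj}$ modulo $2$. Hence $t(\ell_j)=\sum_k\lambda_{jk}e_k+\lambda_{jj}s$. Since $\Y[z;e_j;e_j+s]=0$, we obtain
$$\Omega_j(z)=\sum_{k\ne j}\lambda_{jk}\Y[z;e_j;e_k],\qquad f_{\Omega_j(z)}=\sigma(z)\,q_j,\quad\text{where } q_j=x_j\sum_{k\ne j}\lambda_{jk}x_k .$$
So $\ov\Omega$ is the image of $\Omega$ in $\Lambda^3H$, and $f_y$ vanishes on all proper sets when $y\in\Omega$.

\subsubsection{Variation of the invariants}
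Multiply the string links with linking matrix $\lambda$ by a fixed framed pure braid with linking matrix $-\lambda$. This only changes the boundary parametrization of their exteriors, and turns them into substitutes for a handlebody. It changes $\mu_3$ by a constant, because the defect of additivity of $\mu_3$ depends only on linking numbers. By Proposition \ref{std}(4), Theorem \ref{meilhan} and Lemma \ref{upper}, any two of these string links are related by a $Y$-link $G$, and their invariants $\mu_3$ differ by $\pm\ov{\Y(G)}$.

If their closures coincide, \eqref{theta} gives $\Y(G)\in\Omega$. This shows that $\ov\mu_3$ is well defined. It also follows that $(M',L')=(M,L)_G$ for some $G$, and that $y=\Y(G)$ satisfies
\begin{equation}\label{dmu}
\ov\mu_3(L')-\ov\mu_3(L)=\pm\ov y\pmod{\ov\Omega}.
\end{equation}

Let $S$ be proper, and let $M_S$ be the result of surgery on $L_S$. The spin structure $S$ vanishes on $t(\ell_j)$ for $j\in S$, and on $t(m_j)$ for $j\notin S$. So it extends over $M_S$, with characteristic sublink $L_S$. Let $\lambda_S$ be the linking matrix of $L_S$. The surgery formula for Rochlin's invariant (see \cite[Appendix C]{KM}) reads
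$$R(M_S,S)=8\mu(M)+\sign(\lambda_S)-\sum_{j,k\in S}\lambda_{jk}+8\Arf(L_S)\pmod{16}.$$
Together with \eqref{rochY}, it yields
\begin{equation}\label{darf}
f_y(S)=\mu(M')+\Arf(L'_S)-\mu(M)-\Arf(L_S)\in\Z_2 .
\end{equation}

\subsubsection{Completeness}
By Theorem \ref{main}, conditions (a) and (b) both mean that $y\in\Omega$. They imply (c), by \eqref{dmu} and \eqref{darf}.

Assume (c). Subtracting an element of $\Omega$ from $y$, we may suppose that $\ov y=0$. By Lemma \ref{iota}, $f_y$ then has degree at most $2$ in the $x_j$. It vanishes on the empty set and on the elementary sets. The empty set, the single vertices and the non-adjacent pairs show that
$$f_y=\sum_{\{j,k\}\text{ edge of }\mathcal G}c_{jk}\,x_jx_k$$
for some $1$-cochain $c$ on $\mathcal G$ with values in $\Z_2$. On the vertex set of a chordless cycle, $f_y$ is the value of $c$ on that cycle. A cycle with a chord is a sum of two shorter cycles, so $c$ vanishes on all cycles. Therefore $c_{jk}=u_j+u_k$ for some $u_1,\dots,u_n\in\Z_2$, and $f_y=\sum_ju_jq_j$. Thus $y$ and $\sum_ju_j\Omega_j(s)$ have the same image under $\iota$, and $y\in\Omega$. \qed

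\begin{rem}
For $\lambda=0$, the $Y_2$-class of a link is determined by those of its sublinks with at most three components. In general there is no such bound. Let $\mathcal G$ be the cycle $(1,2,\dots,n)$ with $n\ge3$, and perform a surgery with $\Y(G)=\Y[s;e_1;e_2]$. Here $f_y=x_1x_2$, so the Arf invariant of the whole link changes. Yet by Theorem \ref{links}, every sublink with fewer than $n$ components keeps its $Y_2$-class.
\end{rem}

\section{Unmarked manifolds and higher degrees}\label{lim}

We now show that Theorem \ref{main} needs both the marking and the restriction to degree $1$.

\begin{thm}\label{sharp}
Let $Z$ be a closed $3$-manifold, let $M=(D^2\times[0,1])\,\#\,Z$, and let $n\ge2$. Consider the $Y_1$-class of the trivial $n$-string link in $M$.
\begin{enumerate}
\item Without markings, degree $1$ invariants determine the $Y_2$-equivalence on this class if and only if $H_1(M)$ is $0$ or $\Z_2$.
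\item Suppose that $H_1(M)\neq0$, and let $k\ge2$. Then some element of the marked class agrees with the trivial string link on all degree $k$ invariants, but is not $Y_{k+1}$-equivalent to it, even when markings are forgotten.
\end{enumerate}
The conclusion of (2) also holds for the class of the unlink in $S^3$ with at least three components.
\end{thm}

The idea is to play a symmetry of the manifold against the defining identity of finite type invariants. A similar mechanism underlies Massuyeau's example for closed manifolds \cite[\S 3.1]{Ma3}.

\subsection{Twisting a Heegaard splitting}
Let $V$ be a handlebody of genus $n\ge2$, and let $x_i,y_i$ be a standard system of curves on $S_1=\partial V$, where the $y_i$ bound discs. For string links, let $X_1$ be $V$ with a collar attached, and let $X_2=Z$. For links, take $n=2$ and attach also a $2$-handle along the separating curve $[x_1,y_1]$. Then $X_1$ is the exterior of the $2$-component unlink, and we let $X_2$ be the exterior of the remaining components. In both cases the manifold of interest is $X_0=X_1\#X_2$, and $y_2$ is parallel to a curve of $\partial X_0$.

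Write $X_1=V\cup C_1$. Choose a splitting $X_2=N_2\cup C_2$ along a surface $S_2$, with $N_2$ a handlebody and $C_2$ a compression body. Then $X_0$ is the union of $N=V\natural N_2$ and $C=C_1\natural C_2$ along $S=S_1\#S_2$.

Remove from $S$ a small disc of $S_1$, and call the result $S^\circ$. Let $\pi$ be its fundamental group and $\mathcal T$ its Torelli group. For $h\in\mathcal T$, let $X(h)$ be obtained by regluing $C$ to $N$ by $h$. This replaces the handlebody $S^\circ\times[0,1]$ by a substitute, so $X(h)\in\M$.

We recall some facts on Johnson homomorphisms \cite{J,Mo}. An element $h\in\Gamma_k\mathcal T$ defines a derivation $\tau_k(h)$, of degree $k$, of the free Lie ring on $H_1(S)$. It is characterized by
$$h(w)\equiv w\cdot\tau_k(h)([w])\pmod{\Gamma_{k+2}\pi},\qquad w\in\pi .$$
Commutators in $\mathcal T$ go to brackets of derivations. The image of $\tau_1$ is $\Lambda^3H_1(S)$, where $u_1\we u_2\we u_3$ acts by
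$$w\longmapsto(u_1\cdot w)[u_2,u_3]+(u_2\cdot w)[u_3,u_1]+(u_3\cdot w)[u_1,u_2].$$

Fix $a\in H_1(S_2)$ with non-zero image in $H_1(X_2)$. A derivation $D$ of degree $k\ge 1$ will be called \emph{special} if
$$D(x_1)=D(x_2)=0,\qquad D(y_2)=\pm\ad(x_1)^k(a),$$
and $D(H_1(S_2))$ lies in the Lie subring generated by $x_1$ and $x_2$. For instance, $\pm x_1\we x_2\we a$ is special.

\begin{lem}\label{detect}
If $h\in\Gamma_k\mathcal T$ and $\tau_k(h)$ is special, then the unmarked manifolds $X(h)$ and $X_0$ are not $Y_{k+1}$-equivalent.
\end{lem}
\begin{proof}
Put $U=H_1(X_2)\otimes\Z[x^{\pm1}]/(x-1)^{k+1}$ and $Q=U\rtimes\langle x\rangle$, so that $\Gamma_{k+2}Q=1$. Define $q:\pi_1(N)=\pi_1(V)*\pi_1(N_2)\to Q$ as follows. It sends $x_1$ to $x$ and the other $x_i$ to $1$, and it is the natural map $\pi_1(N_2)\to H_1(X_2)\subset U$ on the second factor.

The group $\pi_1(X(h))$ is the quotient of $\pi_1(N)$ by the curves $h(\delta)$, where $\delta$ runs over the attaching curves of the $2$-handles of $C$. Each $\delta$ either lies in $S_2$ or is null-homologous in $S$, and $q(\delta)=1$. So $\tau_k(h)([\delta])$ is a Lie polynomial of degree $k+1\ge2$ in $x_1,x_2$, which $q$ kills. Hence $q$ factors through $\pi_1(X(h))$.

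The boundary curve parallel to $y_2$ represents $h(y_2)$, and $q(h(y_2))=\pm a\otimes(x-1)^k\ne0$. So this curve is not in $\Gamma_{k+2}\pi_1(X(h))$. It is null-homotopic in $X_0$, and Proposition \ref{std}(5) concludes.
\end{proof}

\subsection{Higher degrees: proof of Theorem \ref{sharp}(2)}
Slide the disc of $S_1$ used for the connected sum once along $x_1$. This gives a bounding pair map $\alpha\in\mathcal T$, namely opposite twists along two copies of $x_1$ which enclose $S_2$. The slide extends over $N$. It also extends over $C$, by the identity on $\partial X_0$. Moreover $\alpha$ fixes the homology and the spin structures of $S$. Therefore
\begin{equation}\label{conj}
X(\alpha h\alpha^{-1})\cong X(h)\quad\text{as marked manifolds, for all }h\in\mathcal T.
\end{equation}

By Johnson's formula for bounding pairs, $D=\tau_1(\alpha)$ is $\pm x_1\we\omega$, where $\omega\in\Lambda^2H_1(S_2)$ is the symplectic element. So $D$ kills $x_1$, $x_2$ and $y_2$, and $D(u)=\pm[x_1,u]$ for $u\in H_1(S_2)$. Choose $h_1\in\mathcal T$ with $\tau_1(h_1)=x_1\we x_2\we a$, and define
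$$h_{j+1}=\alpha h_j\alpha^{-1}h_j^{-1}\in\Gamma_{j+1}\mathcal T .$$
If $D_j=\tau_j(h_j)$ is special, then $[D,D_j]$ kills $x_1$ and $x_2$, and
$$[D,D_j](y_2)=\pm\ad(x_1)^{j+1}(a),\qquad [D,D_j](u)=\pm[x_1,D_j(u)]\quad\text{for }u\in H_1(S_2).$$
By induction every $\tau_j(h_j)$ is special. By Lemma \ref{detect},$X(h_k)$ is not $Y_{k+1}$-equivalent to $X_0$.

Let $f$ be a degree $k$ invariant on $\M$, and extend $F(h)=f(X(h))$ linearly to $\Z[\mathcal T]$. Let $J$ be the augmentation ideal. Regluings by $k+1$ elements of $\mathcal T$ can be done on disjoint layers of $S^\circ\times[0,1]$, and each is surgery along a $Y$-link in its layer. So $F$ vanishes on $J^{k+1}$. For $k\ge2$ we have
$$(h_k-1)(h_{k-1}-1)\in J^{2k-1}\subset J^{k+1}.$$
Since $h_kh_{k-1}=\alpha h_{k-1}\alpha^{-1}$, equation \eqref{conj} gives
$$F(h_k)-F(1)=F(h_kh_{k-1})-F(h_{k-1})=0 .$$
Thus $f(X(h_k))=f(X_0)$. This proves (2), and the statement on links. \qed

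\subsection{Forgetting the marking: proof of Theorem \ref{sharp}(1)}
By Matveev's theorem \cite{Mt}, the $Y_1$-class of $Z$ depends only on $H_1(Z)$ and its linking form. We may replace $Z$ by any manifold in this class. The group $P$ is the sum of $P(V)$ and $P(Z)$, amalgamated along $s$.

If $H_1(Z)=0$, apply Remark \ref{unique} and Theorem \ref{main}. If $H_1(Z)=\Z_2$, take $Z=\mathbf RP^3$. A marking of $X_0$ fixes $P(V)$ and preserves the torsion subgroup $P(Z)$. So it is either the identity, or the automorphism which exchanges the two spin structures of $Z$. These have Rochlin invariants $1$ and $-1$. By \eqref{rochY}, applied after filling in the strings and the boundary sphere, $Y_1$-moves preserve these invariants modulo $8$. Hence the second marking does not give an element of $\M$. Each manifold of the class therefore has exactly one marking for which it lies in $\M$, and Theorem \ref{main} applies again.

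Now let $|H_1(Z)|>2$. We claim that some $Y_1$-equivalence from $Z$ to itself acts non-trivially on $H_1(Z)$. Present $Z$ by surgery on a framed link in $S^3$. Ordered oriented links with equal linking matrices are related by $\Delta$-moves \cite{MN}, which are $Y_1$-moves. So any signed permutation of the components which preserves the linking matrix is induced by a $Y_1$-equivalence. If $2H_1(Z)\ne0$, reverse all the components. Otherwise $H_1(Z)=\Z_2^d$ with $d\ge2$, and the linking form is diagonal or hyperbolic. We may then take the linking matrix to be $2\,\mathrm{Id}$ or a sum of blocks $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$, and exchange the first two components. The claim follows.

We obtain a marking $\gamma$ with $(X_0,\gamma)\in\M$, which fixes $P(V)$ and preserves $P(Z)$, and an element $z\in P(Z)$ such that $z'=\gamma z-z$ is non-zero in $H_1(Z)$. Put $e_i=t(x_i)$, and let $G\subset S^\circ\times[0,1]$ be a $Y$-graph whose leaves are $x_1$, $x_2$ and a framed knot in $S_2\times[0,1]$ representing $z'$. Thus $\Y(G)=\Y[e_1;e_2;z']$.

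Let $f$ be a degree $1$ invariant of unmarked manifolds. Then $\ell(y)=f(\varphi(y))-f(X_0)$ is additive in $y\in\A(P)$, and $f(X_{G'})-f(X)=\ell(\Y(G'))$ for every $X\in\M$ and every $Y$-link $G'\subset X$. Apply this to the two markings $\mathrm{id}$ and $\gamma$ of $X_0$. We find
$$\ell(\Y[e_1;e_2;z])=\ell(\Y[e_1;e_2;\gamma z]),$$
and hence $f((X_0)_G)=f(X_0)$.

Finally, let $a\in H_1(S_2)$ be the class of the third leaf. Since $S$ has genus at least $3$, the homology cylinder $(S^\circ\times[0,1])_G$ is $Y_2$-equivalent to the mapping cylinder of some $h\in\mathcal T$, and $\tau_1(h)=\pm x_1\we x_2\we a$ \cite{MM1}. By Lemma \ref{detect} with $k=1$, the manifold $(X_0)_G$ is not $Y_2$-equivalent to $X_0$. \qed

\end{document}
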